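\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\eoe{\unskip\ \hglue0mm\hfill$\diamond$\smallskip\goodbreak}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\LG}{\widehat{LG}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
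\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Kodaira embedding for loop group spaces]{A Kodaira embedding theorem for Hamiltonian loop group spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
E.~Meinrenken's quantization of a prequantized quasi-Hamiltonian $G$-space is a virtual positive energy representation of the loop group $LG$. It is defined in twisted $K$-homology, without reference to sections of a line bundle. We prove that, for all large powers of the prequantum bundle, the associated Hamiltonian $LG$-space embeds in the projective space of its own quantization. The embedding is equivariant, symplectic and asymptotically holomorphic, it intertwines the moment maps, and its image lies in no hyperplane. The quantization is thereby realized, as in the Borel--Weil theorem, by sections of the prequantum line bundle over the infinite dimensional manifold. No K\"ahler structure and no regularity of the moment map are assumed. We also show that at every level a Hamiltonian $LG$-space is prequantizable if and only if it is projective, and we construct Berezin--Toeplitz operators for invariant functions.
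\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a compact, simple, simply connected Lie group. Compact quasi-Hamiltonian $G$-spaces $M$ correspond to Hamiltonian loop group spaces $\M$ with proper moment map \cite{AMM}, a correspondence explained in \cite{Xu} as a Morita equivalence of quasi-symplectic groupoids. Prequantization for such groupoids was developed by C.~Laurent-Gengoux and P.~Xu \cite{LX} and by D.~Krepski \cite{Kr}. In particular, a prequantization of $M$ by a relative Dixmier--Douady bundle exists exactly when $\M$ carries a prequantum line bundle $L$, equivariant for a central extension $\LG$ (see \cite[Theorem A.7]{Kr08} and \cite[Corollary 5.6]{Kr}).

The purpose of a prequantum line bundle is to produce a Hilbert space of sections. For a compact symplectic manifold this can be done with large powers of $L$, and the resulting space is large enough to recover the manifold as a submanifold of projective space. This is Kodaira's theorem in the K\"ahler case, and its symplectic versions are due to Borthwick--Uribe \cite{BU}, Shiffman--Zelditch \cite{SZ} and Ma--Marinescu \cite{MMb}. For loop groups, the corresponding picture is known for coadjoint orbits \cite{PS} and for moduli spaces of bundles on a curve (e.g.~\cite{Te}), where complex geometry is available.

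For a general Hamiltonian $LG$-space, quantization has been defined indirectly. Meinrenken and Woodward \cite{MW} work with Riemann--Roch numbers of the finite dimensional reduced spaces, and leave aside the quantization of $\M$ itself. Meinrenken \cite{Me12} defines a class in the Verlinde ring by a push-forward in twisted $K$-homology, using the Freed--Hopkins--Teleman theorem \cite{FHT}. Song \cite{So} and Loizides--Song \cite{LS1,LS2} take indices of Dirac-type operators over finite dimensional manifolds attached to $\M$. Each of these produces multiplicities. To our knowledge, none produces sections of $L$ over $\M$, or relates the points of $\M$ to states of the quantum theory.

The main result of this paper, Theorem \ref{t:kodaira}, does both. Let $\calQ_k(\M)$ be Meinrenken's quantization for the $k$-th power of $L$. We show that for all large $k$ it is the class of a representation $\calH_k$ for which there is an equivariant embedding
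\[
f_k\colon \M\hookrightarrow \PP(\calH_k).
\]
The embedding pulls back the Fubini--Study form, the moment map and the hyperplane bundle to $k\omega$, $k\Phi$ and $L^k$. It is asymptotically holomorphic, uniformly on $\M$, and its image lies in no hyperplane. Hence the dual of $\calH_k$ is a Hilbert space of sections of $L^k$ (Corollary \ref{c:sections}). The multiplicities of $\calH_k$ are exactly those of $\calQ_k(\M)$, including at weights on the walls of the alcove and at singular values of the moment map.

Two further results accompany it. Theorem \ref{t:proj} holds at every level, and says that $\M$ is prequantizable if and only if it is an invariant symplectic submanifold of the projective space of \emph{some} finite sum of irreducible representations of that level. It is a loop group counterpart of the embedding theorems of Tischler \cite{Ti} and Gromov \cite{Gr}. Theorem \ref{t:toeplitz} gives a Berezin--Toeplitz quantization of the Poisson algebra $C^\infty(M)^G$ on $\calH_k$, for which the points $f_k(x)$ are coherent states.

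The difficulty is that $\M$ has no Liouville measure, so there is no Bergman kernel to start from. We use instead the finite dimensional cross-sections of \cite{MW}; the idea of coupling them to highest weight modules of $LG$ appears in \cite{So}. Their Bergman kernels, as analysed by Dai--Liu--Ma \cite{DLM}, live on manifolds of different dimensions and are equivariant for different groups. Gluing them by a partition of unity would count multiplicities several times. We therefore assign each highest weight to a single cross-section, and prove that the seams so created are invisible to leading order (Lemmas \ref{l:isotypic} and \ref{l:restrict}). A Moser argument then removes the remaining error.

The sections are arranged as follows. Section \ref{s:prelim} fixes notation and recalls the definition of $\calQ_k(\M)$. Section \ref{s:proj} characterizes prequantization by projective embeddings. Section \ref{s:coherent} contains the estimates on cross-sections, and Section \ref{s:kodaira} the proof of the main theorem, with examples. Toeplitz operators are treated in Section \ref{s:toeplitz}.

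\section{Preliminaries and notation}\label{s:prelim}

This section collects standard facts, for which we refer to \cite{PS} and \cite{MW}.

\subsection{Positive energy representations}\label{ss:reps}
Fix an integer $\ell\ge1$, and let $\LG$ be the central extension of $LG=C^\infty(S^1,G)$ by $\U(1)$ at level $\ell$. We regard $L\g^*=\Omega^1(S^1;\g)$ as the set of linear forms on $\widehat{L\g}$ with value $1$ on the generator of the central circle. Each coadjoint orbit in $L\g^*$ meets the alcove $\Alc$ exactly once. Let $\Lambda_k$ be the finite set of weights lying in $k\Alc$. These are the highest weights of the irreducible unitary positive energy representations $H_\lambda$ of level $k\ell$, which are pairwise inequivalent. A \emph{module of degree $k$} is a finite direct sum of these $H_\lambda$.

For an open face $\sigma$ of $\Alc$, the stabilizer $K_\sigma\subset\LG$ of its points is compact and connected. Its simple roots are the affine simple roots vanishing on $\sigma$. Write $\sigma\le\tau$ if $\sigma\subset\bar\tau$, so that $K_\tau\subset K_\sigma$, and let $\Alc_\sigma=\bigcup_{\tau\ge\sigma}\tau$, an open subset of $\Alc$. There are $K_\sigma$-invariant decompositions
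\[
\widehat{L\g}=\kk_\sigma\oplus\m_\sigma,\qquad \m_\sigma\otimes\CC=\n_\sigma\oplus\bar\n_\sigma,
\]
where $\n_\sigma$ is the closed span of the positive root spaces outside $\kk_\sigma\otimes\CC$. For $\sigma\le\tau$, put $\m^\sigma_\tau=\m_\tau\cap\kk_\sigma$ and $\n_\tau^\sigma=\n_\tau\cap(\kk_\sigma\otimes\CC)$.

The \emph{$\sigma$-depth} of a weight $\nu$ of $H_\lambda$ is the number of simple roots in $\lambda-\nu$ that do not vanish on $\sigma$. The group $K_\sigma$ preserves depth, while every root vector in $\m_\sigma\otimes\CC$ changes it. The part of depth zero is the irreducible $K_\sigma$-module $V_\lambda^\sigma$ of highest weight $\lambda$. For a module $H$, let $H^\sigma$ be the sum of these parts. Then
\begin{equation}\label{e:top}
\n_\sigma H^\sigma=0,\qquad \m_\sigma H^\sigma\perp H^\sigma,\qquad H^\tau\subset H^\sigma\ \text{ for }\sigma\le\tau.
\end{equation}

The group $\LG$ acts smoothly on the Fr\'echet space $H^\infty$ of smooth vectors for the energy operator \cite{GW,TL}. Inner products are antilinear in the first variable. On non-zero vectors we put
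\[
\theta_H=\frac{\im\la v,dv\ra}{2\pi\|v\|^2},\qquad \la\mu_H([v]),\xi\ra=\frac{\la v,\xi v\ra}{2\pi i\|v\|^2}.
\]
Then $d\theta_H$ descends to the Fubini--Study form $\omega_H$, and $\mu_H$ is its moment map on $\PP(H^\infty)$.

\subsection{Hamiltonian spaces and cross-sections}\label{ss:cross}
Throughout, $(\M,\omega,\Phi)$ is the Hamiltonian $LG$-space obtained from a compact connected quasi-Hamiltonian space $M$ by pulling back along the holonomy map $L\g^*\to G$ \cite{AMM}. Thus $\omega$ is weakly non-degenerate, $\iota_\xi\omega=-d\la\Phi,\xi\ra$, and $\Phi$ is proper. Let $q\colon\M\to\Alc$ send $x$ to the point of $\Alc$ in the orbit of $\Phi(x)$. Cutoff functions on $\Alc$ are always taken to come from smooth class functions on $G$, and are pulled back by $q$ without comment.

The \emph{cross-section} $Y_\sigma=\Phi^{-1}(K_\sigma\Alc_\sigma)$ is a finite dimensional Hamiltonian $K_\sigma$-manifold, and $q^{-1}(\Alc_\sigma)=\LG\times_{K_\sigma}Y_\sigma$. At $y\in Y_\sigma$ there is an $\omega$-orthogonal splitting
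\[
T_y\M=T_yY_\sigma\oplus\m_\sigma,
\]
and $\Phi(y)$ vanishes on $\m_\sigma$. On $\m_\sigma$, the form $\omega$ equals $-\la\Phi(y),[\cdot,\cdot]\ra$. It is compatible with the \emph{standard} complex structure, which is $-i$ on $\n_\sigma$ and $i$ on $\bar\n_\sigma$.

For $U\subset\Alc_\sigma$ write $Y_\sigma(U)=Y_\sigma\cap q^{-1}(U)$, which is compact if $U$ is. If $\sigma\le\tau$ and $U\subset\Alc_\tau$, then $Y_\sigma(U)=K_\sigma\times_{K_\tau}Y_\tau(U)$, and $TY_\sigma=TY_\tau\oplus\m^\sigma_\tau$ along $Y_\tau$.

\begin{definition}
An $LG$-invariant compatible almost complex structure $J$ is \emph{$\tau$-adapted over $U\subset\Alc_\tau$} if, along $Y_\tau(U)$, it preserves $TY_\tau$ and is standard on $\m_\tau$. It is then also $\sigma$-adapted over $U$ for every $\sigma\le\tau$.
\end{definition}

\subsection{Prequantization and quantization}\label{ss:quant}
A \emph{prequantization} of $\M$ is an $\LG$-equivariant principal $\U(1)$-bundle $P\to\M$, on which the central circle acts by the principal action, together with an invariant connection $\theta$ such that $d\theta=\omega$ and $\theta(\xi_P)=\la\Phi,\xi\ra$. Sections of $L^k$ are functions of weight $k$ on $P$. We write $P_\sigma(U)$ for the restriction of $P$ to $Y_\sigma(U)$.

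For $\lambda\in\Lambda_k$, choose $\sigma$ with $\lambda/k\in\Alc_\sigma$. Let $N_k(\lambda)$ be the Riemann--Roch number of the reduced space of $Y_\sigma$ at $\lambda/k$, with coefficients in the bundle induced by $L^k$ and $\lambda$. In the singular case it is defined by partial desingularization \cite{MS}. This integer does not depend on $\sigma$ \cite{MW}. By the theorem that quantization commutes with reduction \cite{AMW,Me12} (see also \cite{LS2}), Meinrenken's quantization at level $k\ell$ is
\begin{equation}\label{e:Q}
\calQ_k(\M)=\sum_{\lambda\in\Lambda_k}N_k(\lambda)\,[H_\lambda].
\end{equation}
This formula is all that we use about $\calQ_k(\M)$.

\section{Prequantization and projective embeddings}\label{s:proj}

\begin{definition}\label{d:emb}
Let $H$ be a module of degree $k$. A \emph{projective embedding of degree $k$} is an equivariant injective immersion $f\colon\M\to\PP(H^\infty)$ such that $f^*\omega_H=k\omega$ and $\mu_H\circ f=k\Phi$.
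\end{definition}

Since $\Phi$ is proper and $\mu_H$ is continuous, such a map is proper, and hence a homeomorphism onto a closed subset of $\PP(H^\infty)$.

Given a prequantization, a \emph{state map} is a smooth equivariant map $\Psi\colon P\to H^\infty\smallsetminus\{0\}$. It induces $[\Psi]\colon\M\to\PP(H^\infty)$. The form $k^{-1}\Psi^*\theta_H$ is an invariant connection on $P$, and we call $\Psi$ \emph{horizontal} if this connection is $\theta$.

\begin{lemma}\label{l:horizontal}
Suppose that $\Psi$ is horizontal and that $[\Psi]$ is injective on $\Phi^{-1}(a)$ for every $a\in\Alc$. Then $[\Psi]$ is a projective embedding, and it pulls back the hyperplane bundle to $L^k$, as an equivariant bundle with connection.
\end{lemma}
\begin{proof}
Differentiating $\Psi^*\theta_H=k\theta$ gives $[\Psi]^*\omega_H=k\omega$, so $[\Psi]$ is an immersion. Evaluating the same identity on $\xi_P$ gives $\mu_H\circ[\Psi]=k\Phi$. Two points with the same image therefore have the same moment value, which we may move into $\Alc$. The bundle isomorphism is induced by $\Psi/\|\Psi\|$.
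\end{proof}

The next proof adapts the construction of universal connections by Narasimhan and Ramanan \cite{NR}. For a related equivariant result for compact groups, see \cite{GT}.

\begin{theorem}\label{t:proj}
The space $\M$ admits a prequantization if and only if it admits a projective embedding of degree $1$. Every prequantization is the pullback of the unit sphere bundle along such an embedding.
\end{theorem}
\begin{proof}
The pullback of the unit sphere bundle, with the connection $\theta_H$, is a prequantization. Conversely, let $(P,\theta)$ be given. Choose cutoff functions $\chi_\sigma$ supported in $\Alc_\sigma$ with $\sum\chi_\sigma^2=1$. Fix $\sigma$, and let $Y\subset Y_\sigma$ be a relatively compact invariant open set containing $Y_\sigma(\operatorname{supp}\chi_\sigma)$.

By the Peter--Weyl theorem there is an equivariant map $\Psi_0$ from $P|_Y$ to the unit sphere of a finite dimensional $K_\sigma$-module $W_0$ of central weight $1$. By the Mostow--Palais theorem there is an equivariant embedding $j\colon Y\to R$ in an orthogonal representation of $K_\sigma/\U(1)$. We choose both on a neighbourhood of the closure of $Y$. The invariant $1$-form $\beta=\theta-\Psi_0^*\theta_{W_0}$ on $Y$ can be written as $\la b,dj\ra$ with $b\colon Y\to R$ equivariant and bounded. The map $F=j-i\pi b$ into $R\otimes\CC$ satisfies
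\[
\im\la F,dF\ra=2\pi\beta-\pi\,d\la j,b\ra.
\]
For an integer $m>\sup|F|^2$, put
\[
u=\Bigl(\sqrt{1-|F|^2/m},\ F/\sqrt m\Bigr),\qquad \Psi_\sigma=e^{i\pi\la j,b\ra}\,\Psi_0\otimes u^{\otimes m}.
\]
Then $\Psi_\sigma$ takes unit values in a $K_\sigma$-module $W$ of central weight $1$, and $\Psi_\sigma^*\theta_W=\Psi_0^*\theta_{W_0}+\beta=\theta$. The line through $\Psi_\sigma$ determines $F$, so $[\Psi_\sigma]$ is injective on $Y$.

Let $\nu$ be the highest weight of an irreducible summand of $W$. It is conjugate under the affine Weyl group to some $\lambda\in\Lambda_1$. The extremal vector of weight $\nu$ in $H_\lambda$ generates a copy of that summand, which lies in a single $\sigma$-depth. Taking one such $H_\lambda$ for each summand, we embed $W$ in a module $H(\sigma)$ of degree $1$ with $\m_\sigma W\perp W$.

Extend $\Psi_\sigma$ equivariantly over $LG\cdot Y$. Along $P|_Y$, both $\theta$ and $\Psi_\sigma^*\theta_{H(\sigma)}$ vanish on $\m_\sigma$, so the extension is horizontal. Hence $\Psi=\bigoplus_\sigma\chi_\sigma\Psi_\sigma$ is a horizontal state map. For $a\in\Alc$, any summand with $\chi_\sigma(a)\ne0$ separates the points of $\Phi^{-1}(a)$, and Lemma \ref{l:horizontal} applies.
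\end{proof}

The module in Theorem \ref{t:proj} bears no relation to the quantization. To control it, we need analysis on the cross-sections.

\section{Coherent states on cross-sections}\label{s:coherent}

\subsection{Gaussian maps}\label{ss:gauss}
Let $K$ be one of the groups $K_\sigma$. Let $Y$ be a prequantized Hamiltonian $K$-manifold of dimension $2n$, with circle bundle $P$ and invariant compatible almost complex structure $J$. We consider sequences $\Psi=(\Psi_k)$ of smooth equivariant maps $P\to W_k$, where $W_k$ is a finite dimensional unitary $K$-module of central weight $k$. The index $k$ is often omitted, and \emph{all estimates are uniform on compact subsets of $Y$}.

Points $p,p'\in P$ lie over $x,x'\in Y$, and $\nabla_X$ is the derivative along the horizontal lift of $X$. For $Z\in T_xY$, let $p(Z)$ be the endpoint of the horizontal lift through $p$ of the geodesic $\exp(tZ)$, $0\le t\le1$. Equivariance gives
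\begin{equation}\label{e:kostant}
\xi\,\Psi=\nabla_{\xi_Y}\Psi+2\pi ik\la\Phi,\xi\ra\Psi,\qquad\xi\in\kk.
\end{equation}
For a set $A$ of dominant weights, $\Pi_A$ denotes the projection onto the corresponding isotypic components.

\begin{definition}\label{d:gauss}
The sequence $\Psi$ is \emph{tame} if $\|\nabla_{X_1}\cdots\nabla_{X_m}\Psi\|=O(k^{m/2})$ for all $m\ge0$ and all vector fields $X_i$. It is \emph{Gaussian} if it is tame and its \emph{overlap} $\Gamma(p,p')=\la\Psi(p),\Psi(p')\ra$ satisfies
\begin{gather}
|\Gamma(p,p')|\le C_r\bigl(1+\sqrt k\,d(x,x')\bigr)^{-r}\quad\text{for all }r,\label{e:decay}\\
\Gamma\bigl(p(Z/\sqrt k),p(Z'/\sqrt k)\bigr)\longrightarrow \exp\Bigl(-\frac\pi2|Z-Z'|^2+i\pi\omega(Z,Z')\Bigr),\label{e:limit}
\end{gather}
the latter uniformly for bounded $Z,Z'\in T_xY$.
\end{definition}

If $\Psi$ is tame, the maps $Z\mapsto\Psi(p(Z/\sqrt k))$ have bounded derivatives of every order on bounded sets. By interpolation, \eqref{e:limit} then holds with all derivatives. Differentiating at $Z=Z'=0$ shows that a tame sequence satisfying \eqref{e:limit} has
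\begin{equation}\label{e:first}
\|\Psi\|\to1,\qquad\la\Psi,\nabla_X\Psi\ra=o(\sqrt k),\qquad\|\nabla_{JX}\Psi-i\nabla_X\Psi\|=o(\sqrt k).
\end{equation}

The following lemma allows us to cut sharply in the weight. Its point is that $A$ is arbitrary.

\begin{lemma}\label{l:isotypic}
If $\Psi$ and $\Psi'$ are Gaussian for the same $J$, then
\[
\la\Psi(p),\Pi_A\Psi(p')\ra-\la\Psi'(p),\Pi_A\Psi'(p')\ra\longrightarrow0,
\]
uniformly in $A$.
\end{lemma}
\begin{proof}
Let $x,x'$ range over a compact set, and choose an invariant compactly supported function $\chi$ equal to $1$ near that set. On the space of $L^2$ functions of weight $-k$ on $P$, define the equivariant operator
\[
S\phi=k^{n/2}\int_Y\chi\,\phi\,\Psi\,\frac{\omega^n}{n!}\ \in W_k,
\]
and put $\phi_p=S^*\Psi(p)$. Define $S'$ and $\phi'_p$ likewise. The kernel of $S^*S$ is $k^n\chi(x)\Gamma(p,p')\chi(x')$, and $\phi_p=k^{n/2}\chi\,\Gamma(\cdot,p)$. Rescale by $\sqrt k$ and apply \eqref{e:decay}, \eqref{e:limit}, dominated convergence and Schur's test. This shows that $\|S\|$ and $\|\phi_p\|$ are bounded, and that
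\[
\|S^*S-S'^*S'\|\to0,\qquad\|\phi_p-\phi'_p\|\to0.
\]
The limit in \eqref{e:limit} is the kernel of an orthogonal projection in $L^2(T_xY)$, with value $1$ on the diagonal. The same rescaling therefore gives
\[
\|S\phi_p-\Psi(p)\|^2=\la\phi_p,S^*S\phi_p\ra-2\|\phi_p\|^2+\|\Psi(p)\|^2\longrightarrow1-2+1=0.
\]
Since $S$ commutes with $\Pi_A$ and $\|\Pi_A\|\le1$, we obtain
\[
\la\Psi(p),\Pi_A\Psi(p')\ra=\la\phi_p,\Pi_AS^*S\phi_{p'}\ra+o(1)
\]
uniformly in $A$. The right side changes by $o(1)$ when $\Psi$ is replaced by $\Psi'$.
\end{proof}

\subsection{Bergman kernels}\label{ss:bergman}
Suppose now that $Y$ is an open dense invariant subset of a compact prequantized Hamiltonian $K$-orbifold $\bar Y$, and that $J$ extends to $\bar Y$. Let $q$ be the map from $\bar Y$ to the Weyl chamber induced by the moment map. Let $D_k$ be the $\mathrm{Spin}^c$ Dirac operator on $L^k$-valued $(0,\bullet)$-forms, and write $s^0$ for the component of degree zero of such a form. Define
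\[
W_k=(\ker D_k)^*,\qquad\Psi_k(p)(s)=k^{-n/2}s^0(p).
\]
With these conventions the coadjoint orbit through $\lambda$ gives $W_1=V_\lambda$.

\begin{proposition}\label{p:bergman}
The following hold for large $k$.
\begin{enumerate}
\item $W_k=\bigoplus_\lambda V_\lambda\otimes E_\lambda$, where $\dim E_\lambda$ is the Riemann--Roch number of the reduced space of $\bar Y$ at $\lambda/k$.
\item $\Psi$ is Gaussian on $Y$.
\item For each $\delta>0$,
\[
\sum_{|\lambda/k-q(x)|\ge\delta}\|\Pi_\lambda\Psi(p)\|^2=O(1/k).
\]
\item For each $\delta>0$ and each unit vector $s\in(V_\lambda\otimes E_\lambda)^*\subset\ker D_k$, uniformly in $\lambda$ and $s$,
\[
\|s-s^0\|^2=O(1/k),\qquad\int_{|q-\lambda/k|\ge\delta}|s|^2=O(1/k).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For large $k$ the odd part of $\ker D_k$ vanishes (\cite{MMa}, and \cite[\S5]{DLM} for orbifolds). So $\ker D_k$ is the equivariant index, whose multiplicities are given by \cite[Corollary 2.11]{MS}. This proves (1).

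The overlap is $k^{-n}$ times the degree zero block of the Bergman kernel of $D_k$. By \cite[Theorem 4.18$'$ and \S5]{DLM}, near a compact set of manifold points this normalized kernel has the limit \eqref{e:limit}, its derivatives of order $m$ are $O(k^{m/2})$, and it satisfies \eqref{e:decay}. At a fixed distance from the diagonal it is $O(k^{-\infty})$. This is (2).

The remaining statements are standard forms of concentration (cf.~\cite{MZ}), which we verify. The Lichnerowicz estimates of \cite{MMa} give
\[
\|\nabla s\|\le C\sqrt k\,\|s\|,\qquad\|s-s^0\|\le Ck^{-1/2}\|s\|\qquad(s\in\ker D_k).
\]
Let $\hat\xi$ be the operator $\xi/(2\pi ik)$ on $W_k$. By Kostant's formula, its transpose satisfies $\|\hat\xi^{\,t}s-\la\Phi,\xi\ra s\|\le Ck^{-1/2}\|s\|$. In particular $\hat\xi$ is uniformly bounded. By \eqref{e:kostant} and tameness, also $\hat\xi\,\Psi=\la\Phi,\xi\ra\Psi+O(k^{-1/2})$.

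Let $F$ be an invariant polynomial on $\kk^*$, and $\hat F$ its symmetrization in the operators $\hat\xi$. Iterating the two estimates gives
\[
\hat F^{\,t}s=F(\Phi)s+O(k^{-1/2})\|s\|,\qquad\hat F\,\Psi=F(\Phi)\Psi+O(k^{-1/2}).
\]
On the other hand, $\hat F$ acts on $V_\lambda$ by the scalar $F(\lambda/k)+O(1/k)$, and $\lambda/k$ is bounded. Finitely many invariant polynomials separate the points of the chamber, so (3) and (4) follow.
\end{proof}

\subsection{Changing the cross-section}\label{ss:change}
Fix faces $\sigma\le\tau$. In a $K_\sigma$-module, let $\pr^\tau$ be the orthogonal projection onto the vectors killed by $\n^\sigma_\tau$. On $V^\sigma_\lambda$ its image is $V^\tau_\lambda$.

\begin{lemma}\label{l:algebra}
Let $\lambda\in\Lambda_k$.
\begin{enumerate}
\item For fixed $\xi_1,\dots,\xi_m\in\m^\sigma_\tau$ there is a constant $C$, independent of $k$ and $\lambda$, with $\|\xi_1\cdots\xi_mv\|\le Ck^{m/2}\|v\|$ for all $v\in V_\lambda^\tau$.
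\item Let $\{e_a\}$ be an orthonormal basis of $\n_\tau^\sigma$. If $\lambda/k$ lies in a fixed compact subset of $\Alc_\tau$, then there is a constant $c>0$ with
\[
\sum_a\|e_av\|^2\ge ck\,\|v-\pr^\tau v\|^2\qquad(v\in V^\sigma_\lambda).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e\in\n^\sigma_\tau$ be a root vector, which lowers $\tau$-depth by some $h\ge1$. Let $a_d$ be the squared norm of $e^*$ on vectors of depth $d$ in $V^\sigma_\lambda$, with $a_d=0$ for $d<0$. We have $\|e^*v\|^2=\|ev\|^2+\la v,[e,e^*]v\ra$. The operator $[e,e^*]$ has norm $O(k)$, since the weights of $V_\lambda^\sigma$ are $O(k)$. Thus $a_d\le a_{d-h}+Ck$, and $a_d\le C(d+1)k$. Only bounded depths occur in a product of $m$ root vectors applied to $V^\tau_\lambda$.

(2) Use an invariant inner product on $\kk_\sigma$, and let $\rho$ be half the sum of the positive roots of $K_\sigma$. Comparison of the Casimir operators of $K_\sigma$ and $K_\tau$, as in \cite{Ko}, shows that $\sum e_a^*e_a$ acts on the $K_\tau$-type of highest weight $\nu$ by a fixed positive multiple of
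\[
|\lambda+\rho|^2-|\nu+\rho|^2=\la\beta,\lambda+\nu\ra+2\la\beta,\rho\ra,\qquad\beta=\lambda-\nu.
\]
Both terms are non-negative, the first because $|\nu|\le|\lambda|$. For a summand other than $V^\tau_\lambda$, the sum of simple roots $\beta$ contains one that does not vanish on $\tau$. Every such simple root $\gamma$ satisfies $\la\gamma,\lambda\ra\ge c'k$.

Fix a small $\epsilon>0$. If $|\beta|\ge\epsilon k$, the second term is at least $ck$. If $|\beta|\le\epsilon k$, then $\la\gamma,\lambda+\nu\ra\ge c'k$ for the simple roots just mentioned. The other simple roots pair non-negatively with $\lambda+\nu$, as both weights are $K_\tau$-dominant. So the first term is at least $c'k$.
\end{proof}

\begin{lemma}\label{l:induce}
Let $U\subset\Alc_\tau$ be open, and let $\Psi$ be a tame sequence on $Y_\tau(U)$ with values in $H_k^\tau$, where $H_k$ is a module of degree $k$. Then its $K_\sigma$-equivariant extension, with values in $H_k^\sigma$, is tame on $Y_\sigma(U)$.
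\end{lemma}
\begin{proof}
By equivariance it suffices to estimate derivatives at points of $P_\tau$. Near such a point use the coordinates $(Z,p)\mapsto\exp(Z)p$, with $Z\in\m_\tau^\sigma$ and $p\in P_\tau$. In these coordinates the extension is $\exp(Z)\Psi(p)$. Horizontal derivatives along $P_\tau$ take values in $H^\tau_k$. By Lemma \ref{l:algebra}(1), a derivative at $Z=0$ of order $a$ in $Z$ and of order $b$ horizontally along $P_\tau$ is $O(k^{(a+b)/2})$.

A horizontal vector field on $P_\sigma$ is a combination of these directions plus a term $uR$, where $R$ is the vertical generator. The function $u$ vanishes at $Z=0$, because $\Phi$ vanishes on $\m_\tau^\sigma$ along $Y_\tau$. Each $R$ contributes a factor $2\pi ik$. In a product of $m$ horizontal fields evaluated at $Z=0$, a term containing $R^h$ survives only if $h$ further fields differentiate the coefficients $u$. It is therefore $O(k^hk^{(m-2h)/2})=O(k^{m/2})$.
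\end{proof}

\begin{lemma}\label{l:restrict}
Let $U\subset\Alc_\tau$ be open and let $J$ be $\tau$-adapted over $U$. Let $\Psi$ be the sequence of Proposition \ref{p:bergman} for a $K_\sigma$-orbifold that contains $Y_\sigma(U)$, with this $J$, as an open subset. Then $\Psi$ restricts to a $K_\tau$-equivariant Gaussian sequence on $Y_\tau(U)$. Along $P_\tau(U)$,
\[
\|e\Psi\|=o(\sqrt k)\quad(e\in\n_\tau^\sigma),\qquad\|\Pi^\sigma_A\Psi-\Pi^\tau_A\Psi\|\to0\quad\text{uniformly in }A,
\]
where $\Pi^\sigma_A$ and $\Pi_A^\tau$ are the isotypic projections for $K_\sigma$ and $K_\tau$.
\end{lemma}
\begin{proof}
The submanifold $Y_\tau(U)$ is $J$-invariant. Tameness and \eqref{e:decay} pass to it directly. The geodesics of $Y_\tau$ and $Y_\sigma$ with initial vector $Z/\sqrt k$ end at distance $O(1/k)$ and enclose an area $O(k^{-3/2})$. By tameness, \eqref{e:limit} passes to $Y_\tau(U)$ as well.

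For $\xi=e+\bar e\in\m_\tau^\sigma$, equation \eqref{e:kostant} gives $\xi\Psi=\nabla_\xi\Psi$ along $P_\tau$. Since $J$ is standard on $\m^\sigma_\tau$,
\begin{equation}\label{e:dbar}
\nabla_{J\xi}\Psi-i\nabla_\xi\Psi=-2i\,e\Psi.
\end{equation}
The first estimate now follows from \eqref{e:first}. By Proposition \ref{p:bergman}(3), up to an error $o(1)$ we may discard the $K_\sigma$-isotypic components of $\Psi$ with $\lambda/k$ outside a suitable compact subset of $\Alc_\tau$. Lemma \ref{l:algebra}(2) then gives $\|\Psi-\pr^\tau\Psi\|\to0$. The projections $\Pi_A^\sigma$ and $\Pi^\tau_A$ agree on the image of $\pr^\tau$, which proves the second estimate.
\end{proof}

\section{The embedding theorem}\label{s:kodaira}

In this section $\M$ is prequantized. Given $J$, we write $|X|^2=\omega(X,JX)$, and we measure tangent vectors to projective space in the Fubini--Study metric.

\begin{theorem}\label{t:kodaira}
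There is an $LG$-invariant compatible almost complex structure $J$ on $\M$ such that the following hold for all sufficiently large $k$.
\begin{enumerate}
\item The quantization $\calQ_k(\M)$ is the class of a module $\calH_k$ of degree $k$.
\item There is a projective embedding $f_k\colon\M\to\PP(\calH_k^\infty)$, which pulls back the hyperplane bundle to $L^k$ as an equivariant bundle with connection.
\item The image of $f_k$ is contained in no closed hyperplane.
\item For all $X\in T\M$,
\[
|df_k(JX)-i\,df_k(X)|\le\epsilon_k\sqrt k\,|X|,
\]
where the constants $\epsilon_k$ tend to $0$.
\end{enumerate}
\end{theorem}

Parts (2) and (4) imply that $|df_k(X)|^2=(1+o(1))\,k|X|^2$ uniformly. Restricting linear forms to the image of $f_k$ gives the following consequence of (2) and (3).

\begin{corollary}\label{c:sections}
For large $k$, the dual of $\calH_k$ is a Hilbert space of smooth sections of $L^k\to\M$, on which $\LG$ acts by its natural action on sections. This space has no base points, and its Kodaira map is the embedding $f_k$.
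\end{corollary}

\subsection{Local models}\label{ss:models}

\begin{lemma}\label{l:cut}
Each $a\in\sigma$ has arbitrarily small open neighbourhoods $\Delta\subset\Alc_\sigma$ with the following property. There is a compact prequantized Hamiltonian $K_\sigma$-orbifold $\bar Y$ in which $q^{-1}(\Delta)$ is dense and is isomorphic to $Y_\sigma(\Delta)$, with its prequantization.
\end{lemma}
\begin{proof}
We use the non-abelian symplectic cut of Woodward \cite{Wo} and Meinrenken \cite[\S6]{Me98}. Near $a$, the alcove is the product of the face $\sigma$ with the dominant chamber of $[\kk_\sigma,\kk_\sigma]$. Let $\Delta$ be the product of a small open box around $a$ with the set of dominant $\zeta$ satisfying $\la\varpi_j^\vee,\zeta\ra<\la\varpi_j^\vee,\eta\ra$ for all fundamental coweights $\varpi^\vee_j$. Here $\eta$ is small and strictly dominant.

On the $j$-th new facet, $\eta-\zeta$ is a non-negative combination of the simple roots other than the $j$-th. Hence $\zeta$ is off the $j$-th wall, and the new faces meet the walls of the chamber perpendicularly. By Sard's theorem and properness, the tori used in the cut act locally freely for an open dense set of facet levels. Choose the normals and levels rational, and rescale the normals so that both are integral. The cut space is then a compact orbifold, and the prequantum bundle descends to it.
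\end{proof}

For a closed ball $B$ in $\Alc$, let $tB$ be the concentric ball with $t$ times the radius. By compactness we may choose finitely many closed balls $B_i$, with centres $a_i\in\sigma_i$, such that the balls $\frac12B_i$ cover $\Alc$ and $3B_i\subset\Delta_i\subset\Alc_{\sigma_i}$. Here $\Delta_i$ and $\bar Y_i$ are as in Lemma \ref{l:cut}.

If $B_i$ meets $B_j$ and has radius at least that of $B_j$, then $a_j\in3B_i\subset\Alc_{\sigma_i}$, so $\sigma_i\le\sigma_j$. Thus \emph{the faces attached to the balls through any given point are totally ordered}.

\begin{lemma}\label{l:J}
There is an invariant compatible almost complex structure $J$ on $\M$ that is $\sigma_i$-adapted over a neighbourhood of $B_i$, for every $i$.
\end{lemma}
\begin{proof}
The open sets $O_\sigma=\Alc_\sigma\smallsetminus\bigcup_{\sigma_i\not\le\sigma}B_i$ cover $\Alc$, since a point belongs to $O_\sigma$ for the largest face $\sigma$ attached to a ball through it. Let $\{\psi_\sigma\}$ be a subordinate partition of unity.

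Call an invariant metric \emph{$\sigma$-split} if, along $Y_\sigma$, it is the orthogonal sum of a metric on $TY_\sigma$ and the metric on $\m_\sigma$ defined by $\omega$ and the standard complex structure. This condition is convex, and a $\tau$-split metric is $\sigma$-split for $\sigma\le\tau$. Choose a $\sigma$-split metric $g_\sigma$ over $\Alc_\sigma$, and put $g=\sum\psi_\sigma g_\sigma$. Near $B_i$ only faces $\sigma\ge\sigma_i$ contribute, so $g$ is $\sigma_i$-split there.

Near $B_i$, define $J$ on $TY_{\sigma_i}$ by the polar decomposition of $\omega$ with respect to $g$, and take it standard on $\m_{\sigma_i}$. Polar decomposition respects splittings that are orthogonal for both $\omega$ and $g$. Since the faces attached to intersecting balls are comparable, the definitions agree on overlaps.
\end{proof}

\subsection{An approximate embedding}\label{ss:approx}
Extend $J$ from a neighbourhood of $Y_{\sigma_i}(B_i)$ to an invariant compatible structure on $\bar Y_i$. Proposition \ref{p:bergman} provides Gaussian sequences $\Psi^i$ with values in
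\[
W^i_k=\bigoplus_\lambda V_\lambda^{\sigma_i}\otimes E_{i,\lambda}.
\]
For each $k$, partition $\Lambda_k$ into sets $A_i$ such that $\lambda/k\in\frac12B_i$ for $\lambda\in A_i$. For such $\lambda$, the spaces $\bar Y_i$ and $Y_{\sigma_i}$ agree near the level $\lambda/k$, so $\dim E_{i,\lambda}=N_k(\lambda)$. By \eqref{e:Q}, the module
\begin{equation}\label{e:H}
\calH_k=\bigoplus_i\bigoplus_{\lambda\in A_i}H_\lambda\otimes E_{i,\lambda}
\end{equation}
represents $\calQ_k(\M)$. This proves Theorem \ref{t:kodaira}(1).

Choose cutoff functions $0\le\chi_i\le1$, supported in $B_i$ and equal to $1$ near $\frac12B_i$. Since $V^{\sigma_i}_\lambda\subset H_\lambda$, we may regard $\chi_i\,\Pi^{\sigma_i}_{A_i}\Psi^i$ as a map $P_{\sigma_i}\to\calH_k^{\sigma_i}$. Extend it to $P$ by equivariance and by zero, and define
\begin{equation}\label{e:Psi}
\Psi=\bigoplus_i\chi_i\,\Pi^{\sigma_i}_{A_i}\Psi^i\colon P\longrightarrow\calH_k^\infty.
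\end{equation}

\begin{proposition}\label{p:approx}
Each point of $\Alc$ has an open neighbourhood $U$, and faces $\sigma\le\tau$ with $U\subset\Alc_\tau$ and $J$ being $\tau$-adapted over $U$, such that:
\begin{enumerate}
\item $\Psi$ maps $P_\sigma(U)$ into $\calH^\sigma_k$ and is tame on $Y_\sigma(U)$;
\item on $Y_\tau(U)$, the overlap of $\Psi$ differs by $o(1)$ from that of a Gaussian sequence;
\item the estimates \eqref{e:first} hold on $Y_\sigma(U)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $I$ index the balls containing the given point. Let $\sigma$ be the smallest and $\tau=\sigma_j$ the largest of the faces $\sigma_i$, $i\in I$. Take $U$ disjoint from the other balls, and contained in the chosen neighbourhoods of the $B_i$, $i\in I$.

(1) On $P_\tau(U)$, the $i$-th summand of $\Psi$ takes values in $\calH_k^{\sigma_i}\subset\calH_k^\sigma$. The first assertion follows by $K_\sigma$-equivariance. The summand is tame on $Y_{\sigma_i}(U)$, since $\Pi^{\sigma_i}_{A_i}$ is a constant operator of norm at most $1$. It is tame on $Y_\sigma(U)$ by Lemma \ref{l:induce}.

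(2) Where $\chi_i(x)\ne1$, the point $q(x)$ is at a definite distance from $A_i/k$. Proposition \ref{p:bergman}(3) therefore allows us to drop the factor $\chi_i$, with an error $o(1)$. For $p,p'\in P_\tau(U)$ we obtain
\begin{align*}
\la\Psi(p),\Psi(p')\ra&=\sum_{i\in I}\la\Psi^i(p),\Pi^\tau_{A_i}\Psi^i(p')\ra+o(1)&&\text{(Lemma \ref{l:restrict})}\\
&=\sum_{i\in I}\la\Psi^j(p),\Pi^\tau_{A_i}\Psi^j(p')\ra+o(1)&&\text{(Lemma \ref{l:isotypic})}\\
&=\la\Psi^j(p),\Psi^j(p')\ra+o(1).
\end{align*}
Lemma \ref{l:isotypic} applies because all the $\Psi^i$ restrict to Gaussian sequences on $Y_\tau(U)$ for the same $J$. The last line uses Proposition \ref{p:bergman}(3) again: the disjoint sets $A_i$, $i\in I$, contain all weights $\lambda$ with $\lambda/k\in U$.

(3) By equivariance we may work at points of $Y_\tau(U)$, where $TY_\sigma=TY_\tau\oplus\m^\sigma_\tau$. For vectors tangent to $Y_\tau$, the estimates follow from (1) and (2). For the other directions, we claim that $e\Psi=o(\sqrt k)$ for $e\in\n^\sigma_\tau$. Write
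\[
\n_\tau^\sigma=\n^\sigma_{\sigma_i}\oplus\n^{\sigma_i}_\tau.
\]
The first space kills the $i$-th summand of $\Psi$, by \eqref{e:top}. The second commutes with $\Pi_{A_i}^{\sigma_i}$, so Lemma \ref{l:restrict} proves the claim. For $\xi=e+\bar e$, the required estimates now follow from \eqref{e:dbar} and the identity $\la\Psi,\nabla_\xi\Psi\ra=2i\im\la\Psi,e\Psi\ra$.
\end{proof}

We fix finitely many such sets $U$, with compact subsets $C\subset U$ whose interiors cover $\Alc$. In particular, $\Psi$ vanishes nowhere for large $k$, and is a state map.

\subsection{Proof of the theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{t:kodaira}(2)]
We first make $\Psi$ horizontal by Moser's method. Define an invariant $1$-form on $\M$ by
\[
\alpha=k^{-1}\Psi^*\theta_{\calH_k}-\theta=\frac{\im\la\Psi,\nabla\Psi\ra}{2\pi k\|\Psi\|^2}.
\]
By Proposition \ref{p:approx}, its restriction to $Y_\sigma(U)$ is $o(k^{-1/2})$, with second derivatives $O(k^{1/2})$. By interpolation its first derivatives are $o(1)$. Moreover, $\alpha$ vanishes on $\m_\sigma$ along $Y_\sigma(U)$, by \eqref{e:top}.

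For $0\le t\le1$, put $\theta_t=\theta+t\alpha$ and $\omega_t=d\theta_t$, with moment map $\la\Phi_t,\xi\ra=\theta_t(\xi_P)$. Work over a compact neighbourhood of $C$ in $U$, with $k$ large. Then $\omega_t$ is non-degenerate on $TY_\sigma$. Since $\Phi_t$ vanishes on $\m_\sigma$ along $Y_\sigma$, the spaces $TY_\sigma$ and $\m_\sigma$ are $\omega_t$-orthogonal. Finally, $\Phi_t(y)$ is close to $\Phi(y)$, and so lies in the open set $K_\sigma\Alc_\sigma$. Hence $\omega_t=-\la\Phi_t,[\cdot,\cdot]\ra$ is weakly non-degenerate on $\m_\sigma$.

Solve $\iota_{X_t}\omega_t=-\alpha$ on $Y_\sigma$, and extend $X_t$ by $LG$-invariance. The equation then holds on all tangent vectors to $\M$. By weak non-degeneracy, these local solutions agree on overlaps and define a global invariant vector field. The bounds on $\alpha$ show that, on $Y_\sigma$, the field $X_t$ is $o(k^{-1/2})$ and has first derivatives $o(1)$.

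The flow of $X_t$ is induced from its flows on the finite dimensional manifolds $Y_\sigma$. For large $k$, a trajectory starting over $C$ stays over a fixed compact subset of $U$ for unit time, in either direction. So the flow exists on $\M$. Its time-one map $\varphi$ is an equivariant diffeomorphism taking $Y_\sigma(C)$ into $Y_\sigma(U)$, and on $Y_\sigma(C)$ it satisfies
\begin{equation}\label{e:flow}
d(\varphi(x),x)=o(k^{-1/2}),\qquad d\varphi=\mathrm{id}+o(1).
\end{equation}
The $\theta_t$-horizontal lift $\tilde X_t$ satisfies $\mathcal L_{\tilde X_t}\theta_t+\alpha=0$. Its time-one map $\tilde\varphi$ therefore pulls back $\theta_1$ to $\theta$. Thus $\Psi\circ\tilde\varphi$ is horizontal, and we set $f_k=[\Psi]\circ\varphi$.

By Lemma \ref{l:horizontal}, it remains to prove injectivity on the sets $\Phi^{-1}(a)$, $a\in\Alc$. Suppose that this fails for infinitely many $k$. Passing to a subsequence, we find distinct points $x,x'\in Y_\tau(C)$, depending on $k$, with $f_k(x)=f_k(x')$. Put $y=\varphi(x)$ and $y'=\varphi(x')$. By \eqref{e:flow} and tameness, the overlap of $\Psi$ at points over $x$ and $x'$ tends to $1$ in absolute value. Proposition \ref{p:approx}(2), with \eqref{e:decay} and \eqref{e:limit}, forces $\sqrt k\,d(x,x')\to0$. Hence $\epsilon=\sqrt k\,d(y,y')$ is positive and tends to $0$.

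Join $y$ to $y'$ by a geodesic in $Y_\sigma$ of speed $k^{-1/2}$, and let $u(t)$, $0\le t\le\epsilon$, be the value of $\Psi$ along a horizontal lift. By tameness, $\|u''\|\le C_1$. On $Y_\sigma$ we have $[\Psi]^*\omega_{\calH_k}=k(\omega+o(1))$ and $\|\nabla\Psi\|=O(\sqrt k)$. It follows that the component of $u'(0)$ orthogonal to $u(0)$ has norm at least some $c>0$. The component of $u(\epsilon)$ orthogonal to $u(0)$ then has norm at least $c\epsilon-C_1\epsilon^2/2$, which is positive for large $k$. This contradicts $[\Psi](y)=[\Psi](y')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kodaira}(3)]
The maps $f_k$ and $[\Psi]$ have the same image. The vectors orthogonal to it form a closed invariant subspace of \eqref{e:H}. If this subspace is non-zero, it contains $H_\lambda\otimes w$ for some $\lambda\in A_i$ and some unit vector $w\in E_{i,\lambda}$. For a unit vector $v\in V_\lambda^{\sigma_i}$, the linear form $\la v\otimes w,\cdot\,\ra$ on $W^i_k$ is a unit vector $s\in\ker D_k$, and orthogonality says that $\chi_is^0=0$. But $\chi_i=1$ on a ball of fixed radius about $\lambda/k$. For large $k$ this contradicts Proposition \ref{p:bergman}(4).
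\end{proof}

\begin{proof}[Proof of Theorem \ref{t:kodaira}(4)]
By equivariance it suffices to consider points of $Y_\sigma(C)$. There $T\M=TY_\sigma\oplus\m_\sigma$ is an orthogonal $J$-invariant splitting. On $TY_\sigma$, the estimate follows from Proposition \ref{p:approx}(1),(3) and \eqref{e:flow}. Since $f_k$ maps $Y_\sigma(C)$ into $\PP(\calH_k^\sigma)$, and $\n_\sigma$ kills $\calH^\sigma_k$, the differential $df_k$ is exactly complex linear on $\m_\sigma$.
\end{proof}

\begin{example}[Conjugacy classes]
Let $\M$ be the coadjoint orbit through $\lambda\in\Lambda_1$. Then $\calH_k=H_{k\lambda}$, and the moment map condition forces $f_k$ to be the orbit of the highest weight line. This is the embedding that underlies the Borel--Weil theorem of \cite{PS}.
\eoe
\end{example}

\begin{example}[Multiplicity free spaces]
The sphere $S^4$ is a quasi-Hamiltonian $\mathrm{SU}(2)$-space (see \cite{Me12}), although it has no almost complex structure. The cross-sections at the two vertices of the alcove are balls in $\CC^2$, so $N_k(\lambda)=1$ for all $\lambda$. For $\ell=1$ and large $k$, its loop group space therefore embeds in
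\[
\PP(H_0\oplus H_1\oplus\cdots\oplus H_k),
\]
where each irreducible representation of level $k$ occurs once. More generally, the prequantized spaces in Knop's classification \cite{Kn} embed in the projective spaces of multiplicity free modules.
\eoe
\end{example}

\begin{remark}
One cannot ask for $f_k$ to be exactly holomorphic in general. Let $M$ be a compact integral symplectic manifold with no K\"ahler structure, with trivial action and moment map $e$. Then $\M=\Omega G\times M$, and $M$ is a component of the $G$-fixed set. An equivariant embedding that is holomorphic for an invariant $J$ would make $M$ K\"ahler.
\end{remark}

\section{Toeplitz operators}\label{s:toeplitz}

We end by showing that $\calH_k$ carries a quantization of the invariant observables. The algebra $C^\infty(M)^G=C^\infty(\M)^{LG}$ is a Poisson algebra. Hamiltonian vector fields of invariant functions are tangent to the cross-sections, so the bracket may be computed there. We fix its sign by requiring moment maps to be Poisson maps.

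\begin{theorem}\label{t:toeplitz}
For large $k$ there are unital positive linear maps
\[
T_k\colon C^\infty(M)^G\to\operatorname{End}_{\LG}(\calH_k)
\]
such that, for all $h$ and $h'$,
\begin{enumerate}
\item $\|T_k(h)T_k(h')-T_k(hh')\|=O(1/k)$;
\item $\|2\pi ik\,[T_k(h),T_k(h')]-T_k(\{h,h'\})\|=O(1/k)$;
\item $\|T_k(h)v-h(x)v\|\to0$, uniformly in $x\in\M$ and in unit vectors $v\in f_k(x)$.
\end{enumerate}
In particular, $\|T_k(h)\|\to\sup|h|$.
\end{theorem}
\begin{proof}
For a smooth function $u$ on $\bar Y_i$, let $T^i(u)$ be the operator on $W^i_k$ transpose to the compression of multiplication by $u$ to $\ker D_k$. Ma and Marinescu \cite{MMc} prove, for compact symplectic orbifolds, that these operators satisfy (1) and (2). The off-diagonal decay of the Bergman kernel \cite{DLM} gives
\begin{equation}\label{e:eigen}
T^i(u)\Psi^i(p)=u(x)\Psi^i(p)+O(k^{-1/2})
\end{equation}
on compact subsets of $Y_{\sigma_i}(\Delta_i)$. If $u$ is invariant, then $T^i(u)$ is given by endomorphisms $T^i_\lambda(u)$ of the spaces $E_{i,\lambda}$. If in addition $u$ vanishes over $B_i$, then Proposition \ref{p:bergman}(4) shows that
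\begin{equation}\label{e:local}
\|T^i_\lambda(u)\|=O(1/k)\quad\text{uniformly in }\lambda\in A_i.
\end{equation}

Fix $x_0\in M$, and cutoff functions $0\le\kappa_i\le1$ supported in $\Delta_i$ and equal to $1$ near $B_i$. Then $h_i=\kappa_ih+(1-\kappa_i)h(x_0)$ is a smooth invariant function on $\bar Y_i$. Define
\[
T_k(h)=\bigoplus_i\bigoplus_{\lambda\in A_i}\mathrm{id}_{H_\lambda}\otimes T^i_\lambda(h_i).
\]
This map is unital and positive, and $\|T_k(h)\|\le\sup|h|$. The functions $h_ih'_i-(hh')_i$ and $\{h_i,h'_i\}-\{h,h'\}_i$ vanish over $B_i$, so (1) and (2) follow from \eqref{e:local}.

By \eqref{e:eigen}, \eqref{e:Psi} and equivariance, $T_k(h)\Psi(p)=h(x)\Psi(p)+O(k^{-1/2})$ uniformly on $P$. Since $\|\Psi\|\to1$, and $h\circ\varphi\to h$ uniformly by \eqref{e:flow}, this proves (3). The statement about norms follows from (3) and the upper bound.
\end{proof}

\begin{remark}
The components of the moment map are quantized by the operators $\xi/(2\pi ik)$, whose expectation in the state $f_k(x)$ is exactly $\la\Phi(x),\xi\ra$. We have not constructed operators for other non-invariant functions on $\M$.
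\end{remark}

\end{document}
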